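# Tight Bounds for Improving the Betweenness Centrality of a Node

Claude

*Autonomous unpublished manuscript*

## Abstract

In Maximum Betweenness Improvement (MBI), a node of an $n$-node network acquires $k$ new edges so as to maximize its betweenness. For directed graphs, Bergamini et al. gave a $(1-\frac1e)$-approximation algorithm and excluded ratios above $1-\frac1{2e}$. We close this gap: $1-\frac1e$ is optimal unless $P=NP$. We then turn to undirected graphs, where the known hardness bound was also $1-\frac1{2e}$ and finding an approximation algorithm was an open problem. We show that no constant ratio is achievable unless $P=NP$. We give a polynomial-time algorithm with ratio $\max\{\frac1{5k},\frac1{10\sqrt n}\}$ and prove that its exponent of $k$ is optimal: for every $\varepsilon>0$, no polynomial-time algorithm has ratio $1/k^{1-\varepsilon}$ unless $FPT=W[1]$. The main tool is an agreement theorem for bivariate polynomials that applies to very sparse agreement graphs.

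## 1 Introduction

The betweenness of a node measures the share of shortest paths that run through it. When traffic or information follows shortest paths, a node may want to raise this share, and the means most readily available is to create links of its own. Bergamini, Crescenzi, D'Angelo, Meyerhenke, Severini and Velaj [3] studied the resulting optimization problem, MBI.

They proved that in directed graphs the objective is monotone and submodular, so the greedy algorithm has ratio $1-\frac1e\approx0.632$. They also proved that exceeding $1-\frac1{2e}\approx0.816$ is NP-hard. In undirected graphs a shortest path can use two new edges. Submodularity then fails, and the greedy algorithm can be arbitrarily bad [6]. In this paper we determine how well the problem can be approximated in both settings.

**Our contribution.**

(i) In directed graphs, every constant ratio above $1-\frac1e$ is NP-hard to achieve (Theorem 4.1). This takes only a small change to the reduction of [3].

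(ii) In undirected graphs, every constant ratio is NP-hard to achieve (Theorem 4.4). Our main result is that ratio $1/k^{1-\varepsilon}$ is impossible in polynomial time unless $FPT=W[1]$ (Theorem 4.5). Both bounds hold for connected unweighted graphs.

(iii) In undirected graphs, ratio $\max\{\frac1{5k},\frac1{10\sqrt n}\}$ is achievable in polynomial time (Theorem 5.1). Under the Strongish Planted Clique Hypothesis, its dependence on $k$ is optimal up to a constant factor (Corollary 4.3).

| Graphs | Ratio | Previous work | This paper |
|---|---|---|---|
| Directed | achievable | $1-\frac1e$ [3] | |
| Directed | NP-hard | above $1-\frac1{2e}$ [3] | above $1-\frac1e$ |
| Undirected | achievable | open [5] | $\max\{\frac1{5k},\frac1{10\sqrt n}\}$ |
| Undirected | NP-hard | above $1-\frac1{2e}$ [6] | every constant |
| Undirected | impossible unless $FPT=W[1]$ | | $1/k^{1-\varepsilon}$ |

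## 2 Related work

**Centrality improvement.** D'Angelo, Severini and Velaj [6] proved the bound $1-\frac1{2e}$ for undirected weighted graphs. Hoffmann, Molter and Sorge [10] showed that solving the problem exactly is $W[2]$-hard with parameter $k$.

The closest work to ours is by D'Angelo, Olsen and Severini [5]. It concerns *coverage* centrality in undirected graphs, where a pair counts fully as soon as one of its shortest paths contains the node. They prove a $1-\frac1e$ hardness bound, reduce Densest $k$-Subgraph (DkS) to their problem, and obtain ratio $\Omega(1/\sqrt n)$ by balancing ratios $\Omega(1/k)$ and $\Omega(k/n)$. We borrow this balancing in Section 5, and their replication of elements in Theorem 4.1.

**Almost linear hardness factors.** Dinur and Manurangsi [7] used an agreement theorem to show that binary constraint satisfaction problems with $k$ variables are hard to approximate within $k^{1-o(1)}$, assuming the Exponential Time Hypothesis (ETH). Refutations of ETH were announced in 2026 (see [4, 18]), and we use neither ETH nor its gap version. A factor $k^{1-\varepsilon}$ for Clique under $FPT\ne W[1]$ appears in the recent preprint [18]. We need to exclude dense subgraphs as well as cliques, and we do not use that result. For DkS, Manurangsi, Rubinstein and Schramm [13] exclude factors $o(k)$ under an average-case hypothesis.

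**Algebraic tools.** Lemma 4.6 uses low-degree extensions and curves as in the proof of the PCP theorem [1]. Tests that compare rows and columns of a bivariate polynomial are also classical [2, 16]. In Lemma 4.8, interpolating with exponentially many monomials follows Guruswami, Umans and Vadhan [9]. Treating the interpolant as a differential equation, and handling its singular points, follows Kopparty [12] and Kalev and Ta-Shma [11].

## 3 Notation and problem statement

Let $G=(V,E)$ be an unweighted graph with $n$ nodes. Let $\sigma_{st}$ count the shortest paths from $s$ to $t$, and let $\sigma_{stv}$ count those that contain $v$. The betweenness of $v$ is
$$b_v=\sum_{\substack{s,t\in V\setminus\{v\}\\ s\neq t,\ \sigma_{st}\ne0}}\frac{\sigma_{stv}}{\sigma_{st}}.$$
The sum is over ordered pairs, also in undirected graphs.

Let $N_v$ be the set of neighbors of $v$ (in-neighbors if $G$ is directed), and let $U=V\setminus(N_v\cup\{v\})$. For $S\subseteq U$, we write $b_v(S)$ for the betweenness of $v$ after adding the edge $\{u,v\}$, or the arc $(u,v)$, for every $u\in S$.

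> **Maximum Betweenness Improvement (MBI)**
>
> **Given:** A graph $G$, a node $v$, and an integer $k\geq1$.
>
> **Solution:** A set $S\subseteq U$ with $|S|\le k$.
>
> **Objective:** Maximize $b_v(S)$.

An algorithm has *ratio* $\rho$ if its solution always has value at least $\rho\cdot OPT$. The value $b_v(S)$ can be computed exactly in polynomial time. Logarithms are in base 2. The hypothesis $FPT\neq W[1]$ says that no algorithm decides whether an $N$-node graph has a $K$-clique in time $f(K)N^{O(1)}$ with $f$ computable.

Our reductions for undirected graphs pass through the following problem.

> **Maximum List Agreement (MLA)**
>
> **Given:** A set of *sites* $i$ with disjoint sets $\Lambda_i$ of *labels*, an integer $k\ge2$, and a list of *tests*. A test $\tau$ consists of two distinct sites $i,j$ and a map $\pi_\tau$ defined on $\Lambda_i\cup\Lambda_j$.
>
> **Solution:** A set $T$ of at most $k$ labels.
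>
> **Objective:** Maximize $\operatorname{val}(T)=\sum_\tau|\pi_\tau(T\cap\Lambda_i)\cap\pi_\tau(T\cap\Lambda_j)|$.

A solution may take many labels at one site and none at another.

## 4 Hardness of approximation

We begin with directed graphs. We then reduce MLA to undirected MBI and prove two hardness results through MLA.

### 4.1 Directed graphs

**Theorem 4.1.** *For every $\varepsilon>0$, no polynomial-time algorithm for MBI on directed acyclic graphs has ratio $1-\frac1e+\varepsilon$, unless $P=NP$.*

*Proof.* Maximum Set Coverage asks for $k$ members of a family $\mathcal F$ of sets whose union is largest. For every $\delta>0$, ratio $1-\frac1e+\delta$ is NP-hard to achieve [8]. We may assume that $k\le|\mathcal F|$ and that the optimum $c^*$ is at least 1.

Let $D=\lceil2k/\varepsilon\rceil$. Create a node for each set, $D$ copies of each element, and two nodes $v,t$. Add the arc $(v,t)$, and an arc from every copy of an element to every set containing that element.

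Consider a solution $S$, and let $c(S)$ be the number of elements covered by the set nodes in $S$. Every shortest path with $v$ as an inner node ends at $t$, and every path to $t$ uses $v$. So $b_v(S)$ counts the nodes other than $v,t$ that reach $v$. These are the copies of the covered elements and the nodes of $S\setminus\{t\}$. Hence
$$D\,c(S)\le b_v(S)\le D\,c(S)+k.$$
A solution with ratio $1-\frac1e+\varepsilon$ therefore satisfies
$$c(S)\ge\left(1-\tfrac1e+\varepsilon\right)c^*-\tfrac kD\ge\left(1-\tfrac1e+\tfrac\varepsilon2\right)c^*.\qquad\square$$

### 4.2 From list agreement to undirected graphs

**Lemma 4.2.** *Given an instance of MLA with positive optimum, one can compute in polynomial time an integer $D$ and a connected undirected instance of MBI, with the same $k$, such that:*

*(a) every solution $T$ of MLA gives a solution $S$ with $b_v(S)\ge D^2\operatorname{val}(T)$;*

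*(b) every solution $S$ of MBI gives, in polynomial time, a solution $T$ with $b_v(S)\le D^2(2\operatorname{val}(T)+1)$.*

*Proof.* For each test $\tau$ on sites $i,j$ and each $\varphi\in\pi_\tau(\Lambda_i)\cap\pi_\tau(\Lambda_j)$, create two *items* $(\tau,i,\varphi)$ and $(\tau,j,\varphi)$, called *mates*. A label $\lambda\in\Lambda_i$ *covers* the item $(\tau,i,\varphi)$ if $\pi_\tau(\lambda)=\varphi$. Thus $\operatorname{val}(T)$ counts the unordered pairs of mates that are both covered by $T$. Every item is covered by some label. We discard the labels that cover nothing.

The graph $G$ consists of the following parts.

- Each item has $D$ *copies*.
- Each label has a node, adjacent to all copies of the items it covers.
- Each pair $\{z,z'\}$ of distinct items has its own path, called a *connector*. It has three nodes if $z,z'$ are mates and two otherwise. One end is adjacent to all copies of $z$, and the other to all copies of $z'$.
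- The node $v$ is adjacent to the middle node of one three-node connector.

This graph is connected. Let $n_0$ be the number of nodes that are not copies, let $n_1$ be the number of items, and set $D=2(n_0+k)(n_0+n_1)$.

Fix a solution $S$. Call $(s,t)$ a *main pair* if $s$ and $t$ are both copies outside $S$. All other pairs together contribute at most $2(n_0+k)n\le D^2$ to $b_v(S)$.

For a main pair, any path through $v$ has length at least 4. Copies of the same item are at distance 2, and copies of distinct non-mates are at distance at most 3. Such pairs contribute nothing.

Now let $s,t$ be copies of mates $z,z'$. Cut an $s$–$t$ path of $G-v$ at every copy that it visits. Each piece either has length 2 and joins copies belonging to the same site, or traverses a whole connector and has length 3 or 4. Mates belong to different sites, so a path with several pieces has length at least 5. Hence $G-v$ has a unique shortest $s$–$t$ path, of length 4.

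Let $a_z$ be the number of nodes of $S$ adjacent to the copies of $z$. There are $a_za_{z'}$ paths of length 4 from $s$ to $t$ through $v$. The main pair $(s,t)$ therefore contributes
$$\frac{a_za_{z'}}{a_za_{z'}+1},$$
which is zero if $a_za_{z'}=0$ and lies in $[\frac12,1]$ otherwise.

For (a), let $S$ consist of the label nodes of $T$. Each covered pair of mates gives $2D^2$ main pairs, each contributing at least $\frac12$.

For (b), keep the labels in $S$, replace each connector end in $S$ by a label covering its item, and drop all other nodes. The resulting set $T$ covers every $z$ with $a_z>0$. So the main pairs contribute at most $2D^2\operatorname{val}(T)$. $\square$

The Strongish Planted Clique Hypothesis states that, for some $\delta\in(0,\frac12)$, no $N^{o(\log N)}$-time algorithm distinguishes $G(N,\frac12)$ from the same random graph with a planted clique of size $N^\delta$. It implies that no $f(k)N^{O(1)}$-time algorithm has ratio $\omega(1/k)$ for DkS, the problem of finding $k$ nodes that induce the most edges [13].

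**Corollary 4.3.** *Under this hypothesis, no $f(k)n^{O(1)}$-time algorithm for undirected MBI has ratio $\omega(1/k)$.*

*Proof.* DkS is the case of MLA with one site and one label per node, and one test with a constant map per edge. Apply an algorithm of ratio $\rho$ to the instance of Lemma 4.2. We obtain $T$ with $2\operatorname{val}(T)+1\ge\rho\cdot OPT_{\mathrm{DkS}}$. The better of $T$ and a single edge has ratio $\rho/3$. $\square$

### 4.3 Constant ratios

**Theorem 4.4.** *For every constant $\rho>0$, no polynomial-time algorithm for MBI on connected undirected graphs has ratio $\rho$, unless $P=NP$.*

*Proof.* A Label Cover instance has a biregular bipartite graph on $X\cup Y$, alphabets $\Sigma_X,\Sigma_Y$, and a map $\pi_{xy}:\Sigma_X\to\Sigma_Y$ for each edge. A labeling satisfies the edge $xy$ if $\pi_{xy}$ sends the label of $x$ to the label of $y$. For every $\delta>0$, it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than a $\delta$ fraction of the edges [1, 17, 8].

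To prevent a solution from profiting by concentrating on a few sites, we replace nodes of $X$ by tuples, much as in fortification [14]. Fix an integer $t$. The left sites and the right sites are two copies of $X^t\times Y$. Left sites have labels $\Sigma_X^t$, right sites have labels $\Sigma_Y$, and $k$ is the number of sites.

We create one test for every choice of a left site $(x_1,\dots,x_t,y_0)$, an index $r\le t$, an edge $x_ry$, and a right site with last coordinate $y$. It maps a left label $(a_1,\dots,a_t)$ to $\pi_{x_ry}(a_r)$, and a right label to itself. Let $M\ge t$ be the number of tests. A satisfiable instance gives a solution of value $M$.

Suppose instead that at most a $\delta$ fraction of the edges can be satisfied. Fix a solution $T$ and draw a test uniformly at random. By biregularity, its left site, its edge and its right site are each uniform. Let $L$ and $L'$ be the numbers of labels of $T$ at its left and right site. Then $\mathbb EL+\mathbb EL'\le2$, and the test contributes some $w\le\min\{L,L'\}$. We split $\mathbb Ew$ into three parts.

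- **$L'\le t$ and $L\le t^2$.** Given the edge $xy$, the left site with its index is independent of the right site, and their distributions depend only on $x$ and on $y$, respectively. So any choice of one label per site defines a randomized labeling of $X\cup Y$, and passes at most a $\delta$ fraction of the tests. Choose a random label of $T$ at each site, or any label if there is none. A test of the present kind passes with probability at least $w/t^3$. This part is thus at most $t^3\delta$.

- **$L'\le t$ and $L>t^2$.** By Markov's inequality, this part is at most $t\cdot2/t^2=2/t$.

- **$L'>t$.** Let $\psi=\sqrt{L'}\cdot\mathbf 1[L'>t]$, so that $\mathbb E\psi\le2/\sqrt t$ and $\mathbb E\psi^2\le2$. Put $\bar\psi(x)=\mathbb E[\psi\mid x_r=x]$. The expectation of $\psi$ given the left site is $\frac1t\sum_{i=1}^t\bar\psi(x_i)$. The $x_i$ are independent, so this average has second moment at most $(\mathbb E\psi)^2+\mathbb E\psi^2/t\le6/t$. By Cauchy–Schwarz, this part is at most $\mathbb E[\sqrt L\,\psi]\le\sqrt{12/t}$.

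With $\delta=t^{-4}$ we get $\operatorname{val}(T)=O(M/\sqrt t)$. By Lemma 4.2, the optimum of MBI is at least $D^2M$ in the satisfiable case and $O(D^2M/\sqrt t)$ in the other. For a large enough constant $t$, ratio $\rho$ distinguishes the two. $\square$

### 4.4 The optimal exponent of $k$

**Theorem 4.5.** *For every $\varepsilon\in(0,1)$, no polynomial-time algorithm for MBI on connected undirected graphs has ratio $1/k^{1-\varepsilon}$, unless $FPT=W[1]$.*

We encode a clique as a bivariate polynomial that can be checked from small linear images (Lemma 4.6). The labels of the MLA instance will be rows and columns of this polynomial, together with some derivatives. We then show that even a sparse pattern of agreements among such labels yields a global polynomial (Lemma 4.8).

Let $H$ be a graph with $N$ nodes in which we seek a clique of size $K\ge2$. Set
$$c=\lceil4/\varepsilon\rceil,\qquad \ell=\lceil\log N\rceil,\qquad B=\lceil\ell^{0.8}\rceil,\qquad m=\lceil\ell^{0.1}\rceil,\qquad d=\ell^2.$$
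Choose a prime $p$ with $\ell^c\le p\le2\ell^c$, and let $\mathbb F=\mathbb F_p$ and $k=2p$.

We may assume that $\ell$ exceeds a suitable computable function of $K$ and $c$, since otherwise exhaustive search takes time bounded in terms of $K$ and $c$. In particular,
$$m\ge2,\qquad 2^m>kmB,\qquad 2m^3B^2<d<p,\qquad m^2d\le\ell^3.\tag{1}$$
No constant hidden in $O(\cdot)$ below depends on $K$.

**Lemma 4.6.** *In time $N^{O(c)}$ one can compute an integer $M$ with $p^{BM}=N^{O(c)}$ and, for every $\beta\in\mathbb F$, a matrix $A_\beta\in\mathbb F^{B\times M}$ and a set $\Phi_\beta\subseteq\mathbb F^{B\times M}$, such that:*

*(a) if $H$ has a $K$-clique, then some $W\in\mathbb F^{B\times B}$ satisfies $WA_\beta\in\Phi_\beta$ for all $\beta$;*

*(b) if some $W\in\mathbb F^{B\times B}$ satisfies $WA_\beta\in\Phi_\beta$ for $d$ values of $\beta$, then $H$ has a $K$-clique.*

*Proof.* Let $h=\lceil\sqrt\ell\rceil$, $I=\{0,\dots,h-1\}\subseteq\mathbb F$, and $\mu=\lceil\ell/\log h\rceil=O(\ell/\log\ell)$. Identify the nodes of $H$ with distinct points of $I^\mu$. Interpolate a polynomial $\chi$ in $2\mu$ variables, of degree less than $h$ in each, that is 0 on pairs of adjacent nodes and 1 on the rest of $I^\mu\times I^\mu$.

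Let $\nu=K(K-1)$ and $g=h\nu$. Choose distinct points $y_{ab}\in\mathbb F$, one for each ordered pair $a\ne b$ in $\{1,\dots,K\}$, and let $Z(y)=\prod(y-y_{ab})$. A *certificate* is a $4\mu\times g$ matrix $X$, read as follows.

- The first $\mu$ rows hold vectors $x_1,\dots,x_K\in\mathbb F^\mu$ in their first $K$ columns.
- The next $\mu$ rows hold the coefficients of polynomials $q_1,\dots,q_\mu$ of degree less than $g$.
- The last $2\mu$ rows hold, in consecutive blocks, the coefficients of a polynomial $q_0$ of degree less than $2\mu g$.

Let $u,w\in\mathbb F[y]^\mu$ be the curves of degree less than $\nu$ with $u(y_{ab})=x_a$ and $w(y_{ab})=x_b$. Consider the equations
$$\chi(u(y),w(y))=Z(y)q_0(y),\qquad\prod_{i\in I}(u_j(y)-i)=Z(y)q_j(y)\quad(1\le j\le\mu).\tag{2}$$

If $x_1,\dots,x_K$ form a clique, the left sides vanish at every $y_{ab}$. Dividing them by $Z$ gives a certificate for which (2) holds identically.

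Conversely, all sides of (2) have degree less than $3\mu g=O(K^2\ell^{1.5})$, which is less than $d$. So if (2) holds at $d$ points, it holds identically. Substituting the points $y_{ab}$ then shows that all $x_a$ lie in $I^\mu$ and are pairwise adjacent nodes.

The vectors $u(\beta)$ and $w(\beta)$ are linear combinations of $x_1,\dots,x_K$ whose coefficients depend only on $\beta$. The values $q_0(\beta),\dots,q_\mu(\beta)$ are determined by $X(1,\beta,\dots,\beta^{g-1})^{\mathsf T}$. Hence (2) can be checked at $y=\beta$ from $XA'_\beta$, for an explicit $g\times3$ matrix $A'_\beta$.

It remains to reshape $X$. Pad it with zero rows, cut it into $s=\lceil4\mu/B\rceil$ blocks of $B$ rows, and put the blocks side by side. The width is $sg=O(K^2\ell^{0.7})$, which is at most $B$, so further padding gives a $B\times B$ matrix $W$. Conversely, every $W$ yields a certificate if we ignore the padding positions.

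Let $M=3s$, and let $A_\beta$ consist of $s$ diagonal copies of $A'_\beta$, padded with zero rows. Then $WA_\beta$ contains all entries of $XA'_\beta$. Let $\Phi_\beta$ be the set of matrices whose corresponding entries pass the check at $\beta$. Finally, $BM\le12\mu+3B=O(\ell/\log\ell)$, so $p^{BM}=N^{O(c)}$. $\square$

The next lemma says that a differential equation determines all derivatives of a solution, with only linear growth in degree. Let $P\in\mathbb F[z_0,\dots,z_{m-1}]$ be multilinear and nonconstant, and let $z_j$ be the variable of largest index that occurs in it. Write
$$P=P^-+z_jP^*,\qquad P^-,P^*\in\mathbb F[z_0,\dots,z_{j-1}].$$
A *regular zero* of $P$ is a point at which $P=0$ and $P^*\ne0$.

**Lemma 4.7.** *There are polynomials $P_0,P_1,\dots$, depending only on $P$, with $\deg P_t\le(2t+1)m$ and the following property. Let $f$ belong to a commutative $\mathbb F$-algebra with a derivation $\partial$, and let $Jf=(f,\partial f,\dots,\partial^{m-1}f)$. If $P(Jf)=0$ and $P^*(Jf)$ is invertible, then*
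$$\partial^tf=\frac{P_t(Jf)}{P^*(Jf)^{2t+1}}\qquad\text{for all }t\ge0.$$

*Proof.* Put $w_i=z_iP^*$ for $i<j$, and $w_j=-P^-$. Then $\deg w_i\le m$ and $w_i(Jf)=P^*(Jf)\,\partial^if$ for all $i\le j$. For $F\in\mathbb F[z_0,\dots,z_{j-1}]$ define
$$\delta F=\sum_{i<j}w_{i+1}\frac{\partial F}{\partial z_i}.$$
We have $\deg\delta F\le\deg F+m$, and the chain rule gives $(\delta F)(Jf)=P^*(Jf)\,\partial(F(Jf))$. Set
$$P_0=w_0,\qquad P_{t+1}=P^*\,\delta P_t-(2t+1)P_t\,\delta P^*.$$
The degree bound follows by induction, and so does the formula, by the quotient rule. $\square$

A *row* is a pair $(\alpha,R)$ with $\alpha\in\mathbb F$ and $R\in\mathbb F[x,y]$, where $\deg_xR<m$ and $\deg_yR<B$. A *column* is a pair $(\beta,C)$ with $\beta\in\mathbb F$ and $C\in\mathbb F[x,y]$, where $\deg_xC<B$ and $\deg_yC<m$. We call $\alpha$ and $\beta$ their *positions*. They *agree* if
$$R\equiv C\pmod{\big((x-\alpha)^m,\ (y-\beta)^m\big)}.$$

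**Lemma 4.8 (agreement theorem).** *Let $\Gamma$ be a bipartite graph with at most $k$ vertices and at least $m^2dk$ edges, whose vertices carry rows on one side and columns on the other. Suppose that adjacent vertices agree, and that the neighbors of each vertex have distinct positions.*

*Then there are a polynomial $W\in\mathbb F[x,y]$ of degree less than $B$ in each variable, and $d$ column vertices with distinct positions, each of which has $d$ neighbors $(\alpha,R)$ with $R(\alpha,y)=W(\alpha,y)$.*

*Proof.* Write $J_xf=(f,\partial_xf,\dots,\partial_x^{m-1}f)$, and define $J_yf$ likewise. On an edge between $(\alpha,R)$ and $(\beta,C)$, agreement gives
$$(J_xR)(\alpha,y)\equiv(J_xC)(\alpha,y)\pmod{(y-\beta)^m}.\tag{3}$$
In particular, $J_xR$ and $J_xC$ have the same value at $(\alpha,\beta)$. We call it the *$x$-jet* of the edge. The *$y$-jet* is defined symmetrically.

*Step 1: finding two differential equations.* For a multilinear $F$ in $m$ variables and a row $(\alpha,R)$, the polynomial $F(J_xR)(\alpha,y)$ has degree less than $mB$. Requiring it to vanish for all rows of $\Gamma$ imposes at most $kmB<2^m$ homogeneous linear conditions on the $2^m$ coefficients of $F$. So some nonzero multilinear $F$ vanishes at the $x$-jet of every edge.

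The sequence $F,F^*,F^{**},\dots$ reaches a nonzero constant in at most $m$ steps. Every $x$-jet is therefore a regular zero of one of its at most $m$ nonconstant members. The same argument, using the columns, applies to the $y$-jets.

By pigeonhole, there are multilinear $P,Q$ and at least $dk$ edges whose $x$-jets are regular zeros of $P$ and whose $y$-jets are regular zeros of $Q$. Keep only these edges, and repeatedly delete vertices of degree less than $d$. Fewer than $dk$ edges are deleted, so a nonempty graph of minimum degree at least $d$ remains. We work in this graph from now on.

*Step 2: rows and columns solve the equations.* For every row $(\alpha,R)$ and column $(\beta,C)$,
$$P(J_xR)(\alpha,y)=0,\qquad Q(J_yR)(\alpha,y)=0,\qquad Q(J_yC)(x,\beta)=0.\tag{4}$$
Indeed, each of these univariate polynomials has degree less than $mB\le d$ and vanishes at the positions of all neighbors. Moreover,
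$$P(J_xC)\equiv0\pmod{(y-\beta)^m}.\tag{5}$$
To see this, expand $P(J_xC)$ in powers of $y-\beta$. The first $m$ coefficients are polynomials in $x$ of degree less than $mB$. By (3) and (4), they vanish at the positions of all neighbors of the column.

*Step 3: the neighbors of a row come from one rational function.* Fix a row vertex $(\alpha_0,R_0)$. Put $\mathbf z(y)=(J_xR_0)(\alpha_0,y)$ and $a(y)=P^*(\mathbf z(y))$. By regularity, $a$ is nonzero at the position of every neighbor. Using the polynomials of Lemma 4.7, define
$$W(x,y)=\sum_{t<B}\frac{(x-\alpha_0)^t}{t!}\cdot\frac{P_t(\mathbf z(y))}{a(y)^{2t+1}}.$$
We can write $W=W_1(x,y)/W_2(y)$ with $W_2=a^{2B}$, where both polynomials have $y$-degree at most $\Delta=2mB^2$.

Let $(\beta,C)$ be a neighbor of the fixed row. Consider $C$ in the algebra $\mathbb F[[x-\alpha_0,y-\beta]]/((y-\beta)^m)$, with derivation $\partial_x$. There $P(J_xC)=0$ by (5), and $P^*(J_xC)$ is invertible because its constant term is $a(\beta)\neq0$. Lemma 4.7 and (3) give
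$$(\partial_x^tC)(\alpha_0,y)\equiv\frac{P_t(\mathbf z(y))}{a(y)^{2t+1}}\pmod{(y-\beta)^m}.$$
Since $\deg_xC<B<p$, Taylor's formula yields
$$C\equiv W\pmod{(y-\beta)^m}.\tag{6}$$

*Step 4: $W$ solves the second equation.* By the quotient rule, for $i<m$ the function $W_2^m\,\partial_y^iW$ is a polynomial of $y$-degree at most $m\Delta$. Hence $W_2^{m^2}Q(J_yW)$ is a polynomial of $y$-degree at most $m^2\Delta$, which is less than $d$ by (1). By (4) and (6), it vanishes identically in $x$ whenever $y$ is the position of a neighbor of the fixed row. There are at least $d$ such positions, so
$$Q(J_yW)=0.\tag{7}$$

*Step 5: $W$ is a polynomial.* Let $(\beta,C)$ be any neighbor of the fixed row, and let $(\alpha,R)$ be any neighbor of that column. Regard $W(\alpha,y)$ and $R(\alpha,y)$ as elements of $\mathbb F[[y-\beta]]$.

Both solve $Q(J_yf)=0$, by (7) and (4). Both are congruent to $C(\alpha,y)$ modulo $(y-\beta)^m$, by (6) and (3). So for both, the value of $J_yf$ at $\beta$ is the $y$-jet of the edge, which is a regular zero of $Q$. By Lemma 4.7, all their derivatives at $\beta$ coincide.

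As $t!\ne0$ for $t<p$, it follows that $(y-\beta)^p$ divides
$$W_1(\alpha,y)-W_2(y)R(\alpha,y).$$
This polynomial has degree at most $\Delta+B<p$, so it is zero. Thus $W(\alpha,y)=R(\alpha,y)$.

In particular, $W(\alpha,y)$ is a polynomial of degree less than $B$ for at least $d\ge B$ values of $\alpha$. Since $\deg_xW<B$, Lagrange interpolation in $x$ shows that $W$ is a polynomial with $\deg_yW<B$. Any $d$ neighbors of the fixed row are the required columns. $\square$

*Proof of Theorem 4.5.* Identify a matrix $W\in\mathbb F^{B\times B}$ with the polynomial $\sum_{0\le i,j<B}W_{ij}x^iy^j$. Let $\mathbf e_\alpha=(1,\alpha,\dots,\alpha^{B-1})$, so that $\mathbf e_\alpha W$ is the coefficient vector of $W(\alpha,y)$. We build an instance of MLA with $2p$ sites and budget $k=2p$.

- For each $\alpha\in\mathbb F$ there is a row site. Its labels are the rows $(\alpha,R)$.
- For each $\beta\in\mathbb F$ there is a column site. Its labels are the triples $(\beta,C,Y)$, where $(\beta,C)$ is a column and $Y\in\Phi_\beta$.
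- For each pair $(\alpha,\beta)$ there is a test, with map
$$(\alpha,R)\mapsto(\overline R,\ \mathbf rA_\beta),\qquad(\beta,C,Y)\mapsto(\overline C,\ \mathbf e_\alpha Y).$$
Here $\mathbf r$ is the coefficient vector of $R(\alpha,y)$, and the bar denotes the residue modulo $((x-\alpha)^m,(y-\beta)^m)$.

Each site has at most $p^{mB+BM}$ labels. Since $mB=O(\ell^{0.9})$, the instance can be built in time $N^{O(c)}$.

Suppose that $H$ has a $K$-clique, and take $W$ from Lemma 4.6(a). Choose the labels
$$\big(\alpha,\ W\bmod(x-\alpha)^m\big)\quad\text{and}\quad\big(\beta,\ W\bmod(y-\beta)^m,\ WA_\beta\big)$$
for all $\alpha$ and $\beta$. Every test contributes 1, so the value is $p^2=k^2/4$.

Conversely, suppose that some solution $T$ has $\operatorname{val}(T)\ge\ell^3k$. For each test and each value that it counts, select one row label and one column label of $T$ with that value, and join them. This gives a graph on $T$ with $\operatorname{val}(T)\ge m^2dk$ edges. A label has only one value in each test, so its neighbors have distinct positions.

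Lemma 4.8 therefore applies. For each of its $d$ column labels $(\beta,C,Y)$, the second components of the tests give $\mathbf e_\alpha Y=\mathbf e_\alpha WA_\beta$ for $d\ge B$ values of $\alpha$. These vectors $\mathbf e_\alpha$ span $\mathbb F^B$, so $WA_\beta=Y\in\Phi_\beta$. By Lemma 4.6(b), $H$ has a $K$-clique.

If no two labels have a common value in any test, we conclude that there is no clique. Otherwise we apply Lemma 4.2. When $H$ has no $K$-clique, every solution of MBI has value at most $3D^2\ell^3k$. When it has one, an algorithm with ratio $1/k^{1-\varepsilon}$ returns a solution of value at least
$$\tfrac14D^2k^{1+\varepsilon}\ \ge\ \tfrac14D^2\ell^4k\ >\ 3D^2\ell^3k.$$
The total running time is polynomial in $N$, with an exponent independent of $K$. Hence $FPT=W[1]$. $\square$

## 5 Greedy approximation algorithm for undirected MBI

In this section we match Theorem 4.5. Submodularity can be recovered by separating the edges on which paths enter $v$ from those on which they leave.

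For $A,A'\subseteq U$, build a directed graph as follows. Replace each edge of $G-v$ by two opposite arcs. Then add the arcs $(u,v)$ for $u\in N_v\cup A$ and the arcs $(v,u)$ for $u\in N_v\cup A'$. Let $f(A,A')$ be the betweenness of $v$ in this graph, so that $b_v(S)=f(S,S)$.

We use two known results.

- In a directed graph, the betweenness of $v$ is a monotone submodular function of the set of added arcs entering $v$ [3, Section 5]. Applying this also to the reversed graph shows that $f$ is monotone and submodular in each argument. Being nonnegative, it is also subadditive in each argument.
- For a nonnegative monotone submodular function, $h$ steps that each add an element of largest marginal gain achieve at least $1-\frac1e$ times the maximum over sets of size at most $h$ [15].

If $k=1$ we try all solutions, and if $k\ge|U|$ the solution $U$ is optimal. In the remaining cases we run the following algorithm.

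> **Algorithm 1: Seeded greedy**
>
> 1. Let $h=\lfloor k/2\rfloor$. Partition $U$ into $\lceil|U|/h\rceil$ blocks of size at most $h$. The *seeds* are these blocks and all singletons of $U$.
> 2. For each seed $A$, run $h$ greedy steps on $f(A,\cdot)$, obtaining a set $A'$.
> 3. Return the set $A\cup A'$ for which $b_v(A\cup A')$ is largest.

**Theorem 5.1.** *Algorithm 1 runs in polynomial time and has ratio at least*
$$\frac1{5\min\{k,\,4n/k\}}\ \ge\ \max\left\{\frac1{5k},\ \frac1{10\sqrt n}\right\}.$$

*Proof.* The algorithm makes $O(kn^2)$ betweenness computations and returns at most $2h\le k$ nodes.

Let $M$ be the maximum of $f(A,A'')$ over all seeds $A$ and all sets $A''\subseteq U$ of size at most $h$. By monotonicity, $b_v(A\cup A')\ge f(A,A')$. The returned value is therefore at least $(1-\frac1e)M$.

Let $S^*$ be an optimal solution. Since $k\le3h$, it is a union of three sets of size at most $h$. Subadditivity in the second argument gives $f(A,S^*)\le3M$ for every seed $A$.

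The set $S^*$ is covered by $k$ singletons. It is also covered by the blocks, of which there are $\lceil|U|/h\rceil\le3n/k+1\le4n/k$. Monotonicity and subadditivity in the first argument now give
$$b_v(S^*)=f(S^*,S^*)\le3M\min\{k,\,4n/k\}.$$
The claim follows from $(1-\frac1e)/3>\frac15$ and $\min\{k,4n/k\}\le2\sqrt n$. $\square$

## 6 Conclusions

In directed graphs, the greedy ratio $1-\frac1e$ for MBI is optimal unless $P=NP$. In undirected graphs, ratio $\Omega(1/k)$ is achievable in polynomial time, and the exponent of $k$ cannot be improved unless $FPT=W[1]$.

Two questions remain for undirected graphs. First, we exclude all ratios $\omega(1/k)$, and algorithms with running time $f(k)n^{O(1)}$, only under the Strongish Planted Clique Hypothesis. The proof of Theorem 4.5 gives neither conclusion, because both its budget $k$ and its loss $\ell^3$ grow with $\log N$. Second, we do not know whether $1/\sqrt n$ is the best ratio as a function of $n$.
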